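\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\car}{\mathbf{1}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\E}{{\mathbb E}}
\renewcommand{\P}{{\mathbb P}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Ran}{Ran}
\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{Rem}{Remark}[section]
\title[A short proof of a Minami type estimate]{A short proof of Klopp's
  Minami type estimate for random operators on the real line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}

\begin{abstract}
  Klopp showed that, for a random Schr\"odinger operator on the line
  with independence at a distance, a Wegner estimate and localization
  imply a Minami type estimate. We give a short, self-contained
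  proof. Two close eigenvalues are split at a point where their
  Pr\"ufer angles differ by $\pi/2$. This needs no distinction between
  tunneling and non tunneling pairs and loses no power of the
  length. The reduction to small intervals is carried out on the
  spectral projector, without centers of localization. The argument
  also bounds the second factorial moment of the number of eigenvalues.
  \vskip.4cm\noindent\textsc{R\'esum\'e.} Nous donnons une preuve courte
  et autonome de l'estim\'ee de type Minami due \`a Klopp. Deux valeurs
  propres proches sont s\'epar\'ees en un point o\`u leurs angles de
  Pr\"ufer diff\`erent de $\pi/2$, sans distinction de cas. La r\'eduction
  \`a de petits intervalles se fait sur le projecteur spectral. On
  majore ainsi le second moment factoriel du nombre de valeurs propres.
\end{abstract}
\setcounter{section}{-1}
\maketitle

\section{Introduction}
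Let $q_\omega$ be a bounded random potential on the real line and set
\begin{equation}
  \label{eq:H}
  H_\omega=-\frac{d^2}{dx^2}+q_\omega .
\end{equation}
Two examples to keep in mind, built from a compactly supported
function $V$ and i.i.d.\ random variables $(\omega_n)_{n\in\Z}$, are
\begin{itemize}
\item the alloy type potential $q_\omega=\sum_n\omega_nV(\cdot-n)$,
\item the displacement potential $q_\omega=\sum_nV(\cdot-n-\omega_n)$.
\end{itemize}
Restrict $H_\omega$ to $\Lambda_L=[0,L]$ and count the eigenvalues
near an energy $E$:
\begin{equation}
  \label{eq:N}
  \Pi=\car_{[E-\varepsilon,E+\varepsilon]}(H_\omega(\Lambda_L)),
  \qquad N=\tr\Pi .
\end{equation}
A Wegner estimate bounds the expectation of $N$. A Minami estimate
bounds the probability of finding two eigenvalues by roughly the
square of the Wegner bound. It is the key input in the usual proofs of
Poisson statistics in the localized regime~\cite{Mi,GK}.

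The main result of Klopp's paper~\cite{Kl}, Theorem~\ref{thr:klopp}
below, derives a Minami type estimate from three assumptions:
independence at a distance (IAD), a Wegner estimate (W) and
localization (Loc). The form of the potential plays no role, and Klopp
deduces the spectral statistics of both examples above. We give a
short proof of this theorem, which also yields a stronger bound. For a
Wegner estimate that is linear in energy and in volume, the bound reads
as follows.

\begin{Th}
  \label{thr:linear}
  Assume (IAD), (W) with $s=\rho=1$, and (Loc) on an open interval
  $I$. Fix $J\subset I$ compact and $\zeta\in(0,1/4)$. There exists
  $C>0$ such that, for $L$ large, $E\in J$ and $\varepsilon\in(0,1)$,
  \begin{equation*}
    \E[N(N-1)]\leq C(\varepsilon L)^2+e^{-L^\zeta}.
  \end{equation*}
\end{Th}

\section{The assumptions and the results}
\label{sec:setting}
The potential $q_\omega$ in~\eqref{eq:H} is real, $\Z$-ergodic and
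almost surely bounded. By ergodicity, its bound is deterministic. The
operator $H_\omega(\Lambda_L)$ carries periodic boundary
conditions. We therefore view $\Lambda_L$ as the circle $\R/L\Z$: its
intervals are arcs, and distances are measured along the circle. All
statements and proofs also hold with Dirichlet conditions at $0$ and
$L$, in which case $\Lambda_L$ is an ordinary segment.

For an interval $A\subsetneq\Lambda_L$, let $H_A$ be the restriction of
the operator to $A$ with Dirichlet boundary conditions. Let $\chi_n$
be the indicator function of the cell $[n-1/2,n+1/2]\cap[0,L]$. We fix
an open interval of energies $I$ and assume the following, with
constants independent of $L$.
\begin{description}
\item[(IAD)] For some $R_0>0$, the operators $H_A$ and $H_B$ are
  independent whenever $\dist(A,B)>R_0$.
\item[(W)] For some $C>0$, $s\in(0,1]$ and $\rho\geq1$, and all
  intervals $A$ and $\Delta\subset I$,
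  \begin{equation*}
    \E\left[\tr\car_\Delta(H_A)\right]\leq C|\Delta|^s|A|^\rho .
  \end{equation*}
\item[(Loc)] For each $\xi\in(0,1)$, the expectation
  \begin{equation*}
    \E\Big[\sum_n e^{\dist(m,n)^\xi}
    \|\chi_mf(H_\omega(\Lambda_L))\chi_n\|_2\Big]
  \end{equation*}
  is bounded uniformly in $L$, in $m$ and in the Borel functions $f$
  supported in $I$ with $|f|\leq1$.
\end{description}

\begin{Rem}
  These are the assumptions of~\cite{Kl}, written in the form in which
  they are used there. That paper displays (W) for periodic
  restrictions and (Loc) for $m=0$. Its proof applies (W) to Dirichlet
  restrictions~\cite[section~3.2]{Kl} inside boxes centered anywhere
  on $\Lambda_L$, the point $0$ included~\cite[Lemmas~3.2 and~3.4]{Kl},
  and it uses localization around every
  point~\cite[Lemma~3.1]{Kl}. Our proof needs the same reading. The
  numbering we quote is that of the arXiv version.
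\end{Rem}

\subsection{The Minami type estimate}
With $N$ as in~\eqref{eq:N}, Klopp's theorem is the following.

\begin{Th}[{\cite[Theorem~1.1]{Kl}}]
  \label{thr:klopp}
  Assume (IAD), (W) and (Loc). Let $J\subset I$ be compact, $\eta>1$,
  $\beta>\max(1+4s,\rho)$ and $\rho'>\rho$. Set $\ell=(\log
  L)^\eta$. There exist $C$ and $L_0$ such that, for $L\geq L_0$,
  $E\in J$ and $\varepsilon\in(0,1)$,
  \begin{equation}
    \label{eq:klopp}
    \sum_{k\geq2}\P(N\geq k)\leq
    C\left[\left(\varepsilon^sL\,\ell^\beta+e^{-\ell/8}\right)^2
      e^{C\varepsilon^sL\,\ell^{\rho'}}+e^{-s\ell/9}\right].
  \end{equation}
\end{Th}

\noindent We obtain it from a bound on the second factorial moment.

\begin{Th}
  \label{thr:main}
  Assume (IAD), (W) and (Loc). Let $J\subset I$ be compact and
  $\xi\in(0,1)$. There exist $C$ and $L_0$ such that, for $L\geq L_0$,
  $E\in J$, $\varepsilon\in(0,1)$ and $(\log L)^{1/\xi}\leq r\leq
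  L^{1/4}$,
  \begin{equation}
    \label{eq:main}
    \E[N(N-1)]\leq C\left(\varepsilon^sL\,r^{\rho-1}\right)^2+e^{-r^\xi}.
  \end{equation}
\end{Th}

\noindent To deduce Theorem~\ref{thr:klopp}, choose $\xi\in(0,1)$ with
$(\rho-1)/\xi\leq\beta$ and take $r=\ell^{1/\xi}$, which is admissible
for large $L$. Then
\begin{equation*}
  \sum_{k\geq2}\P(N\geq k)=\E[(N-1)_+]\leq\E[N(N-1)]
  \leq C\left(\varepsilon^sL\,\ell^\beta\right)^2+e^{-\ell}.
\end{equation*}
This implies~\eqref{eq:klopp}. It also shows that the exponential
factor can be dropped and that $\beta>\rho-1$
suffices. Theorem~\ref{thr:linear} is the case $r=L^{1/4}$,
$\xi=4\zeta$.

\subsection{Inverse tunneling and earlier work}
Minami's original estimate~\cite{Mi} and its extensions in~\cite{CGK}
rest on the rank one structure of the lattice Anderson model. For
continuum alloy type models in any dimension, Dietlein and
Elgart~\cite{DE} proved a Minami type estimate near the bottom of the
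spectrum.

The plan of our proof is Klopp's. Localization reduces the problem to
small intervals. If such an interval carries two close eigenvalues, it
contains two separated subintervals with one nearby eigenvalue each;
Klopp calls this inverse tunneling. One then applies (IAD) and
(W). Shirley~\cite{Sh} adapted Klopp's proof to Jacobi
operators. Related splitting arguments are due to Ye~\cite{Ye} for
tridiagonal matrices and to Bourgain~\cite{Bo} for Anderson--Bernoulli
models; see also~\cite{HN}. For discrete i.i.d.\ potentials,
Han~\cite{Ha} recently derived Poisson statistics from the crossing
times of a difference of phases, without a Minami estimate.

Both steps of the plan become shorter here.
\begin{enumerate}
\item \emph{The splitting.} In~\cite{Kl,Sh}, the two eigenfunctions
  are normalized in $L^2$, and one must find out where their mass
  lies. This leads to a tunneling case, a non tunneling case and a
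  study of the Pr\"ufer radii along the whole interval. We keep three
  devices from Klopp's tunneling case~\cite[Proposition~2.1 and
  Lemma~2.5]{Kl}: the point where the Pr\"ufer angles differ by
  $\pi/2$, the combination of eigenfunctions that vanishes at a given
  point, and the trial of two adjacent lattice points. The new step is
  to normalize the eigenfunctions \emph{at that point} and to recover
  them from the two trial functions. Their unknown mass then appears
  on both sides of one inequality and cancels.
\item \emph{The reduction.} In~\cite{Kl}, one takes the decay of
  individual eigenfunctions from~\cite{GK}, sorts configurations by
  the positions of the centers of localization, and sums over the
  number of eigenvalues. We apply (Loc) directly to $\Pi$ and write
  $N(N-1)$ as the integral of a $2\times2$ determinant. This is the
  classical two point function of a determinantal process; Minami~\cite{Mi}
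  used its analogue for the imaginary part of the resolvent.
\end{enumerate}
No result from these papers is used below. Besides elementary
analysis, we need only the spectral theorem and Sturm's oscillation
theorem.

\section{An inverse tunneling estimate}
\label{sec:split}
This section is deterministic. Let $q$ be a bounded real function on
$[a,b]$. For an interval $A\subset[a,b]$, let $H_A$ be the operator
$-d^2/dx^2+q$ on $A$ with Dirichlet boundary conditions.

For a real eigenfunction $u$ of $H_{[a,b]}$ with $u'(a)>0$, the
Pr\"ufer angle is the continuous function $\varphi_u$ defined by
\begin{equation*}
  (u,u')=|(u,u')|\,(\sin\varphi_u,\cos\varphi_u),\qquad\varphi_u(a)=0.
\end{equation*}
Sturm's oscillation theorem (see e.g.~\cite{We}) states that the
eigenvalues are simple and that $\varphi_u(b)=k\pi$ for the $k$-th
eigenfunction.

The next result replaces~\cite[Theorem~2.1]{Kl}, where the energy
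window is enlarged by a factor of order $(b-a)^4$.

\begin{Th}
  \label{thr:split}
  Given $Q,R>0$, there exist $h\in(0,1/2]$ and $K\geq1$ with the
  following property. Suppose that $|q-E|\leq Q$, that $0<\delta\leq
  1/K$, and that $H_{[a,b]}$ has two eigenvalues in
  $[E-\delta,E+\delta]$. Then there are points $x_\pm\in h\Z\cap(a,b)$
  with
  \begin{equation*}
    2R\leq x_+-x_-\leq2R+2
  \end{equation*}
  such that both $H_{[a,x_-]}$ and $H_{[x_+,b]}$ have an eigenvalue in
  $[E-K\delta,E+K\delta]$.
\end{Th}

\begin{proof}
  We may assume $E=0$. In this proof, constants $C$ depend only on $Q$
  and $R$. Let $u$ and $v$ be eigenfunctions as above for two
  eigenvalues $\lambda<\mu$ in $[-\delta,\delta]$. Their Wronskian
  $w=u'v-uv'$ satisfies
  \begin{equation}
    \label{eq:w}
    w'=(\mu-\lambda)uv,\qquad w(a)=w(b)=0.
  \end{equation}

  \emph{Where to cut.} The difference $\varphi_v-\varphi_u$ vanishes
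  at $a$ and is at least $\pi$ at $b$, so it equals $\pi/2$ at some
  $c\in(a,b)$. Multiply $u$ and $v$ by positive constants so that
  $(u,u')$ and $(v,v')$ are unit vectors at $c$. Then $w(c)=1$.

  Set $Z=[c-R-1,c+R+1]$. By Gronwall's lemma, $u$, $v$ and their first
  two derivatives are bounded by $C$ on $Z\cap[a,b]$. On this set,
  \eqref{eq:w} gives $w\geq1-C\delta\geq1/2$ if $K$ is large. Since $w$
  vanishes at $a$ and $b$, it follows that $Z\subset(a,b)$.

  \emph{The trial functions.} For $t\in Z$, the function
  \begin{equation*}
    f_t=v(t)\,u-u(t)\,v
  \end{equation*}
  vanishes at $a$, $t$ and $b$. Moreover, $f_t'(t)=w(t)\geq1/2$ and
  $|f_t''|\leq C$ on $Z$. By Taylor's formula, we can fix
  $h\in(0,1/2]$, depending only on $Q$ and $R$, such that $f_x(y)\geq
  h/4$ whenever $x$ and $y=x+h$ lie in $Z$. For such points, we can
  solve for $u$ and $v$:
  \begin{equation}
    \label{eq:solve}
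    f_x(y)\,u=u(y)f_x-u(x)f_y,\qquad f_x(y)\,v=v(y)f_x-v(x)f_y .
  \end{equation}

  \emph{One of two adjacent points works.} Take $x$ and $y=x+h$ in
  $h\Z\cap[c-R-1,c-R]$ and set
  \begin{equation*}
    M=\|u\|_{L^2(a,x)}+\|v\|_{L^2(a,x)}.
  \end{equation*}
  By~\eqref{eq:w}, we have $1/2\leq w(x)=(\mu-\lambda)\int_a^xuv\leq
  \delta M^2/2$, so $M\geq1$. The norms of $u$ and $v$ in $L^2(a,y)$
  are therefore at most $M+C\leq CM$.

  Suppose that neither $H_{[a,x]}$ nor $H_{[a,y]}$ has an eigenvalue
  in $[-K\delta,K\delta]$. For $t\in\{x,y\}$, the function $f_t$ lies
  in the domain of $H_{[a,t]}$, and the spectral theorem gives
  \begin{equation*}
    \|f_t\|_{L^2(a,t)}\leq\frac1{K\delta}
    \|\lambda v(t)\,u-\mu u(t)\,v\|_{L^2(a,t)}\leq\frac{CM}K .
  \end{equation*}
  Taking $L^2(a,x)$ norms in~\eqref{eq:solve}, we obtain
  \begin{equation*}
    \frac h4\,M\leq\frac CK\,M,
  \end{equation*}
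  which is false once $K>4C/h$. Hence $x$ or $y$ can serve as $x_-$.

  The same argument, with $x,y\in h\Z\cap[c+R,c+R+1]$ and $M$ defined
  by the norms in $L^2(y,b)$, provides $x_+$.
\end{proof}

\section{The proof of Theorem~\ref{thr:main}}
\label{sec:proof}
Fix $Q$ such that, almost surely, $|q_\omega-E|\leq Q$ for all $E\in
J$. From now on, constants are independent of $\omega$, $E$,
$\varepsilon$, $r$ and $L$. Comparison with the free Laplacian shows
that, for $L\geq1$,
\begin{equation}
  \label{eq:weyl}
  N\leq CL\qquad\text{and}\qquad\tr\car_{(-\infty,E+1]}(H_A)\leq C|A|.
\end{equation}

\subsection{Reduction to small intervals}
This step is deterministic as well. Let $2\leq r<L/14$. Cut
$\Lambda_L$ into $p\leq L/r$ intervals $A_1,\dots,A_p$ with lengths in
$[r,2r]$, and let $B_i$ be the closed $5r$-neighborhood of $A_i$. For
any interval $A$ among the $A_i$ and the $B_i$, set
\begin{equation*}
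  A^+=\{x\in\Lambda_L;\ \dist(x,A)\leq r\},\qquad
  A^{\rm ext}=\{x\in\Lambda_L;\ \dist(x,A)\geq r-1\}.
\end{equation*}
Thus $A^+$ is an interval of length at most $14r$. Given
$\kappa\in(0,1/2]$, call $A$ \emph{good} if
\begin{equation*}
  \|\car_{A^{\rm ext}}\Pi\car_A\|\leq\kappa^2 .
\end{equation*}
Finally, set
\begin{equation*}
  \delta=C_0(\varepsilon+\kappa),\qquad
  \nu(A)=\tr\car_{[E-\delta,E+\delta]}(H_{A^+}).
\end{equation*}
The constant $C_0\geq1$ depends only on $Q$ and is fixed in the proof
of Lemma~\ref{le:local}.

\begin{Le}
  \label{le:pairs}
  If $\delta\leq1$ and all the intervals $A_i$ and $B_i$ are good, then
  \begin{equation}
    \label{eq:pairs}
    N(N-1)\leq\sum_{\dist(A_i,A_j)>3r}\nu(A_i)\nu(A_j)
    +\sum_i\nu(B_i)\big(\nu(B_i)-1\big)+CL^4\kappa ,
  \end{equation}
  where the first sum runs over ordered pairs $(i,j)$.
\end{Le}

\noindent We derive this from the next lemma, which is proved
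afterwards.

\begin{Le}
  \label{le:local}
  If $A$ is good, then $\Pi\car_A\Pi$ has at most $\nu(A)$ eigenvalues
  larger than $\kappa$, counted with multiplicity.
\end{Le}

\begin{proof}[Proof of Lemma~\ref{le:pairs}]
  Let $\Pi(x,y)$ be the kernel of the finite rank projector $\Pi$ and
  set
  \begin{equation*}
    D(x,y)=\Pi(x,x)\Pi(y,y)-|\Pi(x,y)|^2 .
  \end{equation*}
  By the Cauchy--Schwarz inequality, $0\leq D(x,y)\leq\Pi(x,x)\Pi(y,y)$.
  The integral of $D$ over $\Lambda_L\times\Lambda_L$ is
  $(\tr\Pi)^2-\tr\Pi^2=N(N-1)$.

  For a good interval $A$, let $t_1,\dots,t_N\in[0,1]$ be the
  eigenvalues of $\Pi\car_A\Pi$ on $\Ran\Pi$. By Lemma~\ref{le:local},
  \begin{gather}
    \label{eq:one}
    \int_A\Pi(x,x)\,dx=\sum_kt_k\leq\nu(A)+N\kappa,\\
    \label{eq:two}
    \iint_{A\times A}D=\sum_{k\neq l}t_kt_l
    \leq\nu(A)\big(\nu(A)-1\big)+N^2\kappa .
  \end{gather}
  If $\dist(A_i,A_j)\leq3r$, then $A_i\times A_j\subset B_i\times
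  B_i$. Hence $\Lambda_L\times\Lambda_L$ is covered by the rectangles
  $A_i\times A_j$ with $\dist(A_i,A_j)>3r$ and the squares $B_i\times
  B_i$. Bound the integral of $D$ by~\eqref{eq:one} on the rectangles
  and by~\eqref{eq:two} on the squares. As $p$, $N$ and all the
  $\nu(A)$ are at most $CL$, the terms containing $\kappa$ add up to
  at most $CL^4\kappa$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{le:local}]
  Write $H=H_\omega(\Lambda_L)$. Let $\mathcal V\subset\Ran\Pi$ be
  spanned by the eigenvectors of $\Pi\car_A\Pi$ with eigenvalues
  larger than $\kappa$. Any unit vector $\psi\in\mathcal V$ equals
  $\Pi\car_A\phi$ for some $\phi\in\mathcal V$ with
  $\|\phi\|\leq1/\kappa$. Since $A$ is good and
  $\|(H-E)\psi\|\leq\varepsilon$, we get
  \begin{equation}
    \label{eq:tail}
    \|\car_{A^{\rm ext}}\psi\|\leq\kappa,\qquad
    \|\car_{A^{\rm ext}}\psi''\|\leq\varepsilon+Q\kappa .
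  \end{equation}

  Let $\theta:A^+\to[0,1]$ be a smooth cut-off with
  $|\theta'|+|\theta''|\leq C$. We take it equal to $1$ except on the
  unit interval at each end of $A^+$, across which it falls to
  $0$. (At an end of $A^+$ that is a Dirichlet end of $\Lambda_L$, we
  keep $\theta=1$.) Each unit interval $S$ on which $\theta$ varies
  lies in $A^{\rm ext}$. The elementary inequality
  $\|\psi'\|_{L^2(S)}\leq C(\|\psi\|_{L^2(S)}+\|\psi''\|_{L^2(S)})$
  and~\eqref{eq:tail} give $\|\psi'\|_{L^2(S)}\leq
  C(\varepsilon+\kappa)$.

  The function $\theta\psi$ lies in the domain of $H_{A^+}$ and
  satisfies $\|\theta\psi\|\geq1-\kappa\geq1/2$. Therefore, for a
  suitable $C_0$,
  \begin{equation*}
    \|(H_{A^+}-E)\theta\psi\|
    =\|\theta(H-E)\psi-2\theta'\psi'-\theta''\psi\|
    \leq C_0(\varepsilon+\kappa)\|\theta\psi\|=\delta\|\theta\psi\| .
  \end{equation*}
  By the spectral theorem, no nonzero vector of $\theta\mathcal V$ is
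  orthogonal to the range of $\car_{[E-\delta,E+\delta]}(H_{A^+})$.
  Hence $\dim\mathcal V=\dim\theta\mathcal V\leq\nu(A)$.
\end{proof}

\subsection{Completing the proof of Theorem~\ref{thr:main}}
Let $h$ and $K$ be given by Theorem~\ref{thr:split} for $R=R_0$. Fix
$\varepsilon_0>0$ such that
\begin{equation*}
  2KC_0\,\varepsilon_0<\min\big(1,\dist(J,\R\setminus I)\big).
\end{equation*}
For $\varepsilon\geq\varepsilon_0$, the bound~\eqref{eq:main} follows
from~\eqref{eq:weyl}, so we assume $\varepsilon<\varepsilon_0$. Fix
$\xi'\in(\xi,1)$ and take
\begin{equation*}
  \kappa=\exp(-r^{\xi'}/3).
\end{equation*}
For $L$ large, we have $\kappa<\varepsilon_0$, $r>\max(2,R_0)$ and
$L-14r>R_0$. In particular, $K\delta\leq1$ and
$[E-K\delta,E+K\delta]\subset I$. We now take expectations
in~\eqref{eq:pairs}.

\smallskip
\emph{Intervals that are not good.} Two cells that meet $A$ and
$A^{\rm ext}$ respectively have centers at distance at least
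$r-2$. Summing over such cells and using (Loc) with the exponent
$\xi'$ and $f=\car_{[E-\varepsilon,E+\varepsilon]}$, we find
\begin{equation*}
  \E\|\car_{A^{\rm ext}}\Pi\car_A\|\leq CLe^{-(r-2)^{\xi'}}\leq CL\kappa^3 .
\end{equation*}
By Markov's inequality, the probability that one of the $2p$ intervals
is not good is at most $CL^2\kappa$. By~\eqref{eq:weyl}, this event
contributes at most $CL^4\kappa$ to $\E[N(N-1)]$.

\smallskip
\emph{The first sum.} If $\dist(A_i,A_j)>3r$, then
$\dist(A_i^+,A_j^+)>R_0$. By (IAD) and (W), the expectation of the
first sum in~\eqref{eq:pairs} is at most
\begin{equation*}
  Cp^2(\delta^sr^\rho)^2\leq C\left(\delta^sL\,r^{\rho-1}\right)^2 .
\end{equation*}

\emph{The second sum.} Identify $B_i^+$ with a segment $[a,b]$. If
$\nu(B_i)\geq2$, Theorem~\ref{thr:split} yields a pair $(x_-,x_+)$,
which belongs to a deterministic set of at most $Cr$ pairs. For each
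fixed pair in this set, the operators $H_{[a,x_-]}$ and $H_{[x_+,b]}$
are independent by (IAD). By (W), each of them has an eigenvalue in
$[E-K\delta,E+K\delta]$ with probability at most
$C\delta^sr^\rho$. Hence
\begin{equation*}
  \P(\nu(B_i)\geq2)\leq Cr(\delta^sr^\rho)^2 .
\end{equation*}
Since $\nu(B_i)\leq Cr$ by~\eqref{eq:weyl}, and $r^4\leq L$, the
expectation of the second sum is at most
\begin{equation*}
  Cp\,r^3(\delta^sr^\rho)^2
  \leq C\,\frac{r^4}L\left(\delta^sL\,r^{\rho-1}\right)^2
  \leq C\left(\delta^sL\,r^{\rho-1}\right)^2 .
\end{equation*}

Adding these contributions and using
$\delta^{2s}\leq C(\varepsilon^{2s}+\kappa^{2s})$, we obtain
\begin{equation*}
  \E[N(N-1)]\leq C\left(\varepsilon^sL\,r^{\rho-1}\right)^2
  +CL^{2\rho}\kappa^{2s}+CL^4\kappa .
\end{equation*}
As $L\leq e^{r^\xi}$ and $\xi'>\xi$, the last two terms add up to at
most $e^{-r^\xi}$ for $L$ large. This is~\eqref{eq:main}, and
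Theorems~\ref{thr:klopp} and~\ref{thr:linear} follow as explained in
section~\ref{sec:setting}.\qed

\end{document}
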